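\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\alp}{\alpha}
\newcommand{\sig}{\sigma}
\newcommand{\Sig}{\Sigma}
\newcommand{\Sigx}{\Sigma^{\scriptscriptstyle\times}}
\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\h}{{\mathsf H}}
\newcommand{\gen}[1]{\langle #1\rangle}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[The number of subsequence sums]%
  {A quadratic bound \\ for the number of subsequence sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
We show that if a zero-sum-free sequence of length $n\ge KC$ over an abelian
group has at most $Cn-(C-1)^2$ subsequence sums, then these sums form a union
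of at most $C-1$ long arithmetic progressions with the same difference; here
$K$ is an absolute constant. The threshold $Cn-(C-1)^2$, proposed by Lev, is
sharp. The result applies to sequences with up to $cn^2$ subsequence sums,
replacing Lev's exponent $4/3$ with the optimal exponent $2$.
\end{abstract}

\maketitle

\section{Background and motivation}

A finite sequence $\alp$ over an abelian group is \emph{zero-sum-free} if $0$
does not belong to the set $\Sigx(\alp)$ of sums of its nonempty subsequences.
How small can the set $\Sig(\alp):=\Sigx(\alp)\cup\{0\}$ be for such a
sequence, and what does it look like when it is small? The question goes back
to Eggleton and Erd\H os~\cite{EE}. It contains the problem of bounding the
Davenport constant, since $\Sig(\alp)$ cannot be larger than the group.

Write $n$ for the length of $\alp$. Olson and White~\cite{OW} proved that
$|\Sig(\alp)|\ge2n$ unless $\alp$ generates a cyclic group. Zero-sum-free
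sequences of length $n>|G|/2$ in a cyclic group $G$ were described by Savchev
and Chen~\cite{SC} and by Yuan~\cite{Y}, and Lev~\cite{L1} extended their
description to all zero-sum-free sequences with $|\Sig(\alp)|<2n$: in this
case $\Sig(\alp)$ is an arithmetic progression. Savchev and Chen have also
classified the minimal zero-sum sequences of length at least
$\lfloor|G|/3\rfloor+3$ in cyclic groups; see~\cite[Section~1]{L2} for an
account of this work.

Larger coefficients were treated by Lev~\cite[Theorem~1]{L2}. He proved that
if $C\ge2$ is an integer,
\begin{equation}\label{e:lev}
  n\ge(4C)^3,\quad\text{and}\quad |\Sig(\alp)|<Cn-C^2\sqrt{6n},
\end{equation}
then $\Sigx(\alp)$ contains $\Sig(\supp(\alp))+P$ for a progression
$P=\{a,2a,\dotsc,ha\}$ with $a\in\supp(\alp)$ and $h>n-C\sqrt{6n}$, and
$\Sig(\supp(\alp))$ is covered by $C-1$ translates of $P-P$. This reaches
sequences with about $\frac14n^{4/3}$ subsequence sums. Lev
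conjectured~\cite[Remark~4]{L2} that the first condition in~\eqref{e:lev} can
be removed or greatly weakened, and that the right form of the second is
$|\Sig(\alp)|\le Cn-(C-1)^2$, beyond which $\Sig(\alp)$ need not be a union of
$C-1$ progressions with the same difference.

We are not aware of any subsequent improvement of Lev's theorem. A related
recent result is that of Carpenter, Defant, and Kravitz~\cite{CDK}, who found
a rank-one structure in $n$-element \emph{sets} of positive reals with
$O(n^2)$ subset sums.

\section{The main result}

We establish the conjectured threshold, in all abelian groups, for $n$ linear
in $C$.

\begin{theorem}\label{t:main}
There is an absolute constant $K$ with the following property. Let $C\ge2$ be
an integer, and let $\alp$ be a zero-sum-free sequence of length $n\ge KC$
over an abelian group. If
  $$ |\Sig(\alp)|\le Cn-(C-1)^2, $$
then there are $a\in\supp(\alp)$ and an integer $h>n-KC$ such that
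$\{a,2a,\dotsc,ha\}\seq\Sigx(\alp)$, and $\Sig(\alp)$ is a disjoint union of
at most $C-1$ arithmetic progressions with difference $a$, each having more
than $h$ and fewer than $4h$ elements.
\end{theorem}

A coset of a finite group $\gen a$ counts here as one progression. The
conclusions of Lev's theorem, in their original form, also extend to the
linear range.

\begin{theorem}\label{t:cover}
With $K$, $C$, $\alp$, and $n\ge KC$ as above, suppose that
$|\Sig(\alp)|<Cn-3C\sqrt{Cn}$. Then there are $a\in\supp(\alp)$, an integer
$h>n-3\sqrt{Cn}$ with $\ord(a)>h+1$, and a set $X\seq\Sig(\supp(\alp))$ with
$0\in X$ and $|X|\le C-1$, such that $P:=\{a,2a,\dotsc,ha\}$ satisfies
  $$ \Sig(\supp(\alp))+P\seq\Sigx(\alp)
        \quad\text{and}\quad \Sig(\supp(\alp))\seq X+P-P. $$
\end{theorem}

\begin{remark}
The threshold in Theorem~\ref{t:main} is sharp for all admissible $n$ and $C$.
As noted in~\cite{L2}, if $e_1,e_2$ is a basis of $\Z^2$, then
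$e_1^{n-C+1}e_2^{C-1}$ has $Cn-(C-1)^2+1$ subsequence sums, and $C$
progressions are needed. The exponent $2$ is optimal too: the $(n/2+1)^2$
subsequence sums of $e_1^{n/2}e_2^{n/2}$ contain no progression with more than
$n/2+1$ elements.
\end{remark}

\begin{remark}
Theorem~\ref{t:main} yields a set $X\seq\Sig(\supp(\alp))$ with $0\in X$ and
$|X|\le C-1$ such that $\Sig(\supp(\alp))\seq X+\{-4ha,\dotsc,4ha\}$. At the
sharp threshold the conclusion of Theorem~\ref{t:cover} cannot be kept
verbatim. Indeed, let $C=2$ and let $\alp$ consist of $n-1$ ones and the
integer $n-1$. Then $|\Sig(\alp)|=2n-1$, the first inclusion of
Theorem~\ref{t:cover} forces $a=1$ and $h\le n-2$, and the element $n$ of
$\Sig(\supp(\alp))$ is not in $P-P$.
\end{remark}

\begin{remark}
The quantity $Cn-(C-1)^2=C(n-C+2)-1$ grows with $C$ only while $n\ge2C-2$. We
do not know whether $C-1$ progressions suffice in the remaining range
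$2C-2\le n<KC$. A positive answer would contain the bound
$\mathsf D(G)\le\exp(G)+|G|/\exp(G)-1$ for the Davenport constant, proved for
$\exp(G)\ge\sqrt{|G|}$ by Bhowmik and Schlage-Puchta~\cite{BS}. Our constant
$K$ is effective but large, so finitely many pairs $(n,C)$ allowed
by~\eqref{e:lev} are outside our range.
\end{remark}

The plan of the proof is as follows. As in~\cite{L2}, we pass to an extremal,
or stable, sequence, but our modifications leave $\Sig(\alp)$ unchanged. After
Sections~\ref{s:not} and~\ref{s:facts}, which contain notation and known
results, we prove in Section~\ref{s:rank} an exact inequality for stable
sequences in groups of rank one. Section~\ref{s:lift} shows how to lift
sequences to such groups, and in Section~\ref{s:mult} we deduce that a stable
sequence with few sums has a dominant term $a$. The progressions with
difference $a$ are counted in Section~\ref{s:large} when the order of $a$ is
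large, and in Section~\ref{s:small} when it is close to $n$.
Section~\ref{s:proof} completes the proofs.

Several of our tools are borrowed. Stable sequences are adapted
from~\cite{L2}, and the function $\lambda_B$ below comes from Erd\H os and
Heilbronn~\cite{EH}. Lexicographically extremal representations are used as
in~\cite{NR}, and characters are used for rectification as in~\cite{GR}.
Lemma~\ref{l:smooth} is in the spirit of~\cite{SC,L1}; for groups of prime
order, a related rigidity theorem is due to Balandraud and Girard~\cite{BG}.

\section{Notation}\label{s:not}

Sequences are finite and unordered, and are written multiplicatively. Thus
$\beta\mid\alp$ means that $\beta$ is a subsequence of $\alp$, and
$\alp\beta^{-1}$ is its complement. We denote by $|\alp|$, $\sig(\alp)$,
$\supp(\alp)$, and $\h(\alp)$ the length, the sum, the set of terms, and the
largest multiplicity of a term. Notice that
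$\Sig(\alp)=\sig(\alp)-\Sig(\alp)$, and that changing the sign of a term only
translates $\Sig(\alp)$.

We let $\N:=\{0,1,\dotsc\}$ and $[u,v]a:=\{ia\colon i\in\Z,\ u\le i\le v\}$.
For a finite set $B$ we put $\lambda_B(x):=|(B+x)\stm B|$; this is an even,
subadditive function of $x$. A set is \emph{aperiodic} if its stabilizer is
trivial. All implicit constants are absolute.

The following terms refer to a fixed group element $a$. The \emph{rows} of a
finite set are its nonempty intersections with the cosets of $\gen a$, and the
\emph{zero row} is the intersection with $\gen a$ itself. The \emph{width} of
a row is the least integer $w\ge0$ such that the row lies in a translate of
$[0,w]a$. The \emph{components} of a set are the connected components of the
graph on this set joining $x$ to $x+a$. The set is \emph{$a$-convex} if every
row is a single component. A \emph{block} is a nonempty sequence with its sum
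in $\gen a$; if $\gen a$ has index $d$, then any $d$ terms contain a block. We
write $k(\eta)$ for the number of rows of $\Sig(\eta)$, and
  $$ j(\eta):=|\eta|-k(\eta)+1. $$

A \emph{group of rank one} is a group $\Gamma=\Z\oplus F$ with $F$ finite. It
carries the \emph{height} homomorphism $\phi(m,f):=m|F|$, defined up to sign.
If $\phi(a)=d>0$, then $\gen a$ has index $d$, and $dx=\phi(x)a$ for all
$x\in\Gamma$. A \emph{lift} of a sequence over $G$ is given by a group
$\Gamma$ of rank one, a homomorphism $\Gamma\to G$, and a preimage $\tilde b$
of each element $b$ of the support.

\section{Basic facts}\label{s:facts}

For the first two lemmas see, for instance, \cite[Chapter~5]{GH}.

\begin{lemma}[Kemperman--Scherk]\label{l:ks}
If $X$ and $Y$ are finite subsets of an abelian group, then every element of
$X+Y$ has at least $|X|+|Y|-|X+Y|$ representations $x+y$ with $x\in X$ and
$y\in Y$.
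\end{lemma}

By iteration, if $A_1,\dotsc,A_m$ are subsets of a finite abelian group $Q$
with $\sum|A_i|\ge|Q|$, then there is a nonempty zero-sum sequence using at
most one element from each $A_i$.

\begin{lemma}[Kneser]\label{l:kneser}
If $A_1,\dotsc,A_m$ are finite nonempty subsets of an abelian group and
$A_1+\dotsb+A_m$ is aperiodic, then $|A_1+\dotsb+A_m|\ge1+\sum(|A_i|-1)$.
\end{lemma}

\begin{lemma}[\cite{DGMS}]\label{l:dgms}
If $A$ is a finite set of nonzero elements of an abelian group and $\Sig(A)$
is aperiodic, then $|\Sig(A)|\ge1+|A|^2/64$.
\end{lemma}

\begin{lemma}[\cite{GHH}; see also {\cite[Lemma~3]{L2}}]\label{l:sets}
Every finite zero-sum-free set $A$ satisfies $|\Sig(A)|\ge1+|A|^2/6$.
\end{lemma}

We also use the following observation: for a finite set $X$ and a sequence
$\eta$, there is $\iota\mid\eta$ with
\begin{equation}\label{e:discard}
  X+\Sig(\iota)=X+\Sig(\eta)\quad\text{and}\quad
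  |\iota|\le|X+\Sig(\eta)|-|X|.
\end{equation}
To find it, add the terms one at a time and discard those which do not enlarge
the current set; such a term stabilizes all later sets as well.

\section{Stable sequences in groups of rank one}\label{s:rank}

Fix a linear order on the underlying group, regarded as a set. Write
$\alp'\succ\alp$ if $|\alp'|>|\alp|$, or if $|\alp'|=|\alp|$ and the first
element whose multiplicities differ occurs more often in $\alp'$. A
zero-sum-free sequence $\alp$ is \emph{stable} if there is no $\alp'\succ\alp$
with
\begin{equation}\label{e:equiv}
  \supp(\alp')\seq\supp(\alp)\quad\text{and}\quad\Sigx(\alp')=\Sigx(\alp).
\end{equation}
For zero-sum-free $\alp$, \eqref{e:equiv} implies $|\alp'|<|\Sig(\alp)|$, so
there is always a stable $\alp'$ satisfying~\eqref{e:equiv} with
$|\alp'|\ge|\alp|$. Subsequences of a stable sequence are stable, and so are
its lifts, with the order on the support inherited.

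Let $\Gamma$ be a group of rank one, and let $N\seq\Gamma$ be a monoid
generated by elements of positive height. We order $\Gamma$ partially by
writing $x\le y$ if $y-x\in N$. A sequence $\nu$ is \emph{$N$-reduced} if for
each of its terms $b$ the set $M_b:=\Sig(\nu b^{-1})+N$ satisfies both
$M_b+b\not\seq M_b$ and $M_b-b\not\seq M_b$. This property passes to
subsequences.

\begin{lemma}\label{l:anti}
If $\nu$ is $N$-reduced, then $\Sig(\nu)$ has at least $|\nu|+1$ minimal
elements.
\end{lemma}

\begin{proof}
Write $\nu=b_1^{m_1}\dotsb b_s^{m_s}$. Changing signs, we may assume that
$\phi(b_i)\ge0$ for all $i$. For $v\in\N^s$ let $\sig(v):=\sum v_ib_i$. Write
$u\lhd v$ if $\sig(u)<\sig(v)$, or if $\sig(u)=\sig(v)$ and $u$ is
lexicographically smaller than $v$. This partial order is
translation-invariant and has no infinite descending chains. Let $V$ be the
set of minimal vectors of the box $\Pi:=\prod[0,m_i]$. The map $\sig$ sends
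$V$ injectively to the minimal elements of $\Sig(\nu)$.

Fix $i$, and let $\Pi_i$ be obtained from $\Pi$ by removing the upper bound on
the $i$th coordinate. Some minimal vector $v$ of $\Pi_i$ has $v_i\ge m_i$, for
otherwise $\sig(\Pi_i)\seq M_{b_i}$, giving $M_{b_i}+b_i\seq M_{b_i}$. By
translation invariance, $v$ remains minimal in $\Pi_i$ when its $i$th
coordinate is decreased. Hence $V$ contains $m_i+1$ vectors differing only in
the $i$th coordinate. As this holds for every $i$, the constant function and
the $|\nu|$ indicators of the conditions $v_i\ge t$, where $1\le t\le m_i$,
are linearly independent on $V$.
\end{proof}

\begin{lemma}\label{l:core}
Let $\gamma$ be a stable sequence over a group of rank one, and let $a_0$ be a
term of positive height. Suppose that $T:=\Sig(\gamma)$ is $a_0$-convex and
that $\gamma a_0^t$ is zero-sum-free for all $t\ge0$. Then there is a term $a$
with $0<d:=\phi(a)\le\phi(a_0)$ such that the following hold.
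\begin{itemize}
\item[(i)] The set $T$ is $a$-convex. If $R_1,\dotsc,R_k$ are its rows with
  respect to $a$, and $R_1$ is the zero row, then
  $$ \sum_{i=1}^k\min\{|R_i|,|R_1|\}\ge k(|\gamma|-k+2). $$
\item[(ii)] If $a_0$ has multiplicity at least $2\phi(a_0)$, then $a=a_0$.
\item[(iii)] If $|\phi(b)|\le|\gamma|/4$ for all terms $b$, then at most
  $2d-2$ terms of $\gamma$ differ from $a$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M:=T+\N a_0$. By convexity and symmetry, $T=M\cap(\sig(\gamma)-M)$.
Given $A\seq\supp(\gamma)$ with $a_0\in A$, let $N$ be the monoid generated by
$A$, and let $\nu$ consist of the terms of $\gamma$ outside $A$. Call $A$
\emph{admissible} if $\Sig(\nu)+N=M$ and the product of $\nu$ with any
sequence over $A$ is zero-sum-free. The set $\{a_0\}$ is admissible, and we
fix a maximal admissible set $A$. Its elements have infinite order, and the
heights on $M$ are bounded below, so all elements of $A$ have positive height.

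The sequence $\nu$ is $N$-reduced. Indeed, for a term $b$ of $\nu$ we have
$-b\notin M_b$ by admissibility. If $M_b+b\seq M_b$, then $M=M_b=M_b+\N b$;
since $-b$ is not in this set, $A\cup\{b\}$ is admissible, a contradiction.

Let $a$ be the first element of $A$, in our linear order, among those of least
height. Since $M+a\seq M$, the set $T$ is $a$-convex. From now on rows and
blocks refer to $a$. By the choice of $a$, every block $\zeta$ over $A$ has
$\sig(\zeta)=ta$ with $t\ge|\zeta|$.

(i) For $\eta\mid\gamma$, let $w_0(\eta)$ be the width of the zero row of
$\Sig(\eta)$, and let $\Psi(\eta)$ be the sum of $\min\{w,w_0(\eta)\}$ over
the widths $w$ of all rows of $\Sig(\eta)$. It suffices to prove, by induction
on $|\eta|$, that
\begin{equation}\label{e:psi}
  \Psi(\eta)\ge k(\eta)j(\eta).
\end{equation}
Notice that~\eqref{e:psi} implies $w_0(\eta)\ge j(\eta)$. Write $k=k(\eta)$
and $j=j(\eta)$.

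Suppose first that $\eta$ contains a block over $A$. Let $\zeta$ be a minimal
one, and put $z:=|\zeta|$, $\eta':=\eta\zeta^{-1}$, $k':=k(\eta')$, and
$j':=j(\eta')$. Appending $\zeta$ to $\eta'$ widens each of the $k'$ rows by
at least $z$, so these rows contribute at least $k'(j'+z)$ to $\Psi(\eta)$.
Since $k(\zeta)\ge z$, by~\eqref{e:discard} there is $\iota\mid\eta'$ with
$|\iota|\le k-z$ such that $\Sig(\zeta\iota)$ meets all rows of $\Sig(\eta)$.
Therefore each of the $k$ rows has width at least
$w_0(\eta'\iota^{-1})\ge j(\eta'\iota^{-1})\ge j'-k+z$. Consequently,
  $$ \Psi(\eta)\ge k'(j'+z)+(k-k')(j'-k+z)=kj. $$

Suppose now that $\eta=\mu\nu'$, where $\nu'\mid\nu$ and $\mu$ is a sequence
over $A$ containing no block. Let $Y$ be the set of the $|\mu|+1$ partial sums
of $\mu$ in some order. By Lemma~\ref{l:anti}, there is a set $X$ of
$|\nu'|+1$ minimal elements of $\Sig(\nu')$; as $0$ is minimal by
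admissibility, we may take $0\in X$. Each of $X$ and $Y$ consists of elements
distinct modulo $\gen a$. Since $X$ is an antichain and $Y$ is a chain, the
sums $x+y$ are pairwise distinct. Let $s:=|X|+|Y|=|\eta|+2$, and let $l$ be
the number of rows of $X+Y$, so that $s/2\le l\le k$. By Lemma~\ref{l:ks},
applied modulo $\gen a$, each of these rows, the zero row included, has at
least $s-l$ elements. Hence
  $$ \Psi(\eta)\ge l(s-1-l)\ge k(s-1-k)=kj. $$

(ii) Let $d_0:=\phi(a_0)$, so that $da_0=d_0a$, and let
$T':=\Sig(\gamma a_0^{-d})$. The multiplicity assumption gives
$T=T'+\{0,d_0a\}$, and then $a$-convexity gives $T=T'+[0,d_0]a$. Thus the
zero-sum-free sequence $\gamma':=\gamma a_0^{-d}a^{d_0}$ has
$\Sig(\gamma')=T$. If $a\ne a_0$, then $\gamma'\succ\gamma$, contrary to
stability.

(iii) Let $\beta_0\mid\gamma$ be minimal with $\Sig(\beta_0)+\N a=T+\N a$. It
is $\N a$-reduced, by minimality and admissibility, so $|\beta_0|\le d-1$ by
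Lemma~\ref{l:anti}. Also $\nu\mid\beta_0$, as otherwise $M=M_b$ for some term
$b$ of $\nu$. Write $\gamma=\beta_0\beta_1\zeta$, where $|\beta_1|\le d-1$ and
$\zeta$ is a block over $A$. Then $\sig(\zeta)=ta$ with
$t\ge|\zeta|\ge|\gamma|/2$. The rows of $\Sig(\beta_0\beta_1)$ have width at
most $(2d-2)|\gamma|/(4d)\le t$, so for the zero-sum-free sequence
$\gamma':=\beta_0\beta_1a^t$ the set $\Sig(\gamma')$ is $a$-convex. Its rows
have the same lowest elements as those of $T$, and
$\sig(\gamma')=\sig(\gamma)$; by symmetry, $\Sig(\gamma')=T$. Unless
$\zeta=a^t$, we have $\gamma'\succ\gamma$, contrary to stability.
\end{proof}

We will check the assumptions of Lemma~\ref{l:core} using the following
criterion: \emph{they hold for a stable sequence $\gamma=a_0^h\beta$ with
$h,\phi(a_0)>0$ if consecutive elements of every row of $\Sig(\beta)$ are at
most $h$ steps apart.} Convexity is clear. If $\Sig(\beta)$ contained a
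negative multiple of $a_0$, then it would meet $[-h,-1]a_0$, and $\gamma$
would not be zero-sum-free.

\section{Lifts}\label{s:lift}

\begin{lemma}\label{l:tube}
Let $a$ be an element and $A,X$ finite subsets of an abelian group, with
$0\in X$. Suppose that $\tau\ge1$, that the sums $x+ia$ with $x\in X$ and
$|i|\le2\tau$ are pairwise distinct, and that for all $x\in X$ and $b\in A$ we
can write
  $$ x+b=T_bx+\delta_b(x)a,\qquad T_bx\in X,\quad|\delta_b(x)|\le\tau. $$
Then the maps $T_b$ are commuting permutations of $X$. If $O$ is the orbit of
$0$, then $O\times\Z$ can be made a group of rank one so that
$(x,i)\mapsto x+ia$ is a homomorphism, and $a$ and the elements $b\in A$ have
preimages satisfying
\begin{gather*}
  (x,i)+\tilde a=(x,i+1),\qquad (x,i)+\tilde b=(T_bx,i+\delta_b(x)),\\
  \phi(\tilde a)=|O|,\qquad \phi(\tilde b)=\sum_{x\in O}\delta_b(x).
\end{gather*}
\end{lemma}

\begin{proof}
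The distinctness assumption shows that each $T_b$ is injective, and that the
maps $(x,i)\mapsto(T_bx,i+\delta_b(x))$ and $(x,i)\mapsto(x,i+1)$ commute.
They generate a transitive abelian permutation group of $O\times\Z$. This
group acts regularly, and we identify it with $O\times\Z$ by evaluation at
$(0,0)$. The subgroup $\gen{\tilde a}$ is infinite, of index $|O|$. The last
formula follows by taking heights in
$(x,0)+\tilde b=(T_bx,0)+\delta_b(x)\tilde a$ and summing over $x\in O$.
\end{proof}

\begin{lemma}\label{l:growth}
Let $t\ge1$ be an integer, let $H$ be an abelian group generated by a finite
set $A$, and let $B\seq H$ be finite with $|B|,|H\stm B|\ge500t^2$. If
$\lambda_B(b)\le t$ for all $b\in A$, then $A$ has a lift in which
$|\phi(\tilde b)|\le10t$ for all $b\in A$, and the torsion subgroup has order
at most $10t$.
\end{lemma}

\begin{proof}
Passing to the complement if necessary, assume that $|B|\le|H|/2$. Let $\|x\|$
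be the word length with respect to $A\cup(-A)$, let
$U_r:=\{x\colon\|x\|\le r\}$, and put $R:=4\lfloor|B|/(12t)\rfloor\ge160t$.
For $x\in U_R$ we have $|B\cap(B+x)|\ge2|B|/3$, while the sum of these
quantities over all $x\in H$ is $|B|^2$. Hence $|U_R|\le3|B|/2\le5Rt$. In
particular $U_R\ne H$, so there is an element of length $R$.

Among the shortest words for this element, choose one whose multiplicity
vector $m=(m_e)$ is lexicographically largest. Distinct subwords $v,v'$ have
distinct sums, since otherwise both $m+(v-v')$ and $m-(v-v')$ would be
shortest words for the same element. Thus $\prod(m_e+1)\le5Rt<(R/4)^2$. If all
$m_e$ were at most $R/2$, they could be split into two groups, each with sum
at least $R/4$, contradicting this bound. So $m_e>R/2$ for some $e$, and then
$\|ie\|=|i|$ for $|i|\le R/2$.

Choose $\{0\}=X_0\seq X_1\seq\dotsb$ so that $X_r$ is a maximal subset of
$U_r$ with the sets $x+[0,R/2]e$, $x\in X_r$, pairwise disjoint. For
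$r\le R/2$ these sets lie in $U_R$, whence $|X_r|<10t$. Therefore
$X_{r+1}=X_r=:X$ for some $r<10t$. For $x\in X$ and $b\in A$, maximality gives
$x+b=x'+\delta e$ with $x'\in X$ and $|\delta|\le R/2$, and then
$|\delta|=\|\delta e\|\le20t$. We can thus apply Lemma~\ref{l:tube} with $a=e$
and $\tau=20t$; let $d:=|O|\le10t$.

The torsion subgroup has order at most $d$. For $b\in A$ and $0\le i\le d$,
write $i\tilde b=(x_i,s_i)$. We have $\|s_ie\|=\|ib-x_i\|\le20t$ and
$|s_i-s_{i-1}|\le20t$, so $|s_i|\le20t$ by induction. As
$(x_d,s_d)=(0,\phi(\tilde b))$, it follows that
$|\phi(\tilde b)|=\|db\|\le d$.
\end{proof}

To lift sequences with a term of large multiplicity, we need a simple
estimate.

\begin{lemma}\label{l:osc}
Suppose that commuting permutations $T_1,\dotsc,T_s$ act transitively on a
finite set $O$, and that $f\colon O\to\R$ satisfies
$\sum_x|f(T_ix)-f(x)|\le V$ for every $i$. Then $\max f-\min f\le4V$.
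\end{lemma}

\begin{proof}
Let $n_i$ be the common size of the orbits of $\gen{T_1,\dotsc,T_i}$, and let
$f_i$ be obtained by averaging $f$ over these orbits. The function $f_{i-1}$
satisfies the same assumption as $f$. Each orbit at stage $i$ consists of
orbits at stage $i-1$ permuted cyclically by $T_i$, so
$|f_i-f_{i-1}|\le V/n_{i-1}$. Moreover, $f_i=f_{i-1}$ unless
$n_i\ge2n_{i-1}$. Hence $f$ is within $2V$ of the constant $f_s$.
\end{proof}

\begin{lemma}\label{l:strip}
Let $\alp=a^h\rho$ be stable, with $a\notin\supp(\rho)$ and
$|\Sig(\alp)|\le10^{-5}h^2$. Put $\theta:=\lfloor h/2\rfloor$ and
$g:=\theta/1000$. There are a factorization $\rho=\beta b_1\dotsb b_r$ and a
set $O$ of size $d\ge1$ such that, with
$B_i:=\Sig(a^\theta\beta b_1\dotsb b_i)$,
\begin{itemize}
\item[(i)] $|B_i|-|B_{i-1}|>g$ for $1\le i\le r$, and $|\beta|\le2d-2$;
\item[(ii)] the components of $B_0$ are $d$ progressions $x+[0,\theta+w_x]a$,
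  $x\in O$, where $0\le w_x\le4g$ and $\sum w_x\ge d(|\beta|-d+1)$;
\item[(iii)] $O+O-O\seq O+[-64g,64g]a$.
\end{itemize}
In particular, $|\rho|\le3000|\Sig(\alp)|/h$.
\end{lemma}

\begin{proof}
The assumptions imply $h\ge10^5$. Starting from $a^\theta\rho$, delete terms
of $\rho$ one at a time for as long as some deletion loses more than $g$
subsequence sums. Let $a^\theta\beta$ be what remains, and let $B:=B_0$. For
every term $b$ of $\beta$, the set $B\cap(B+b)$ contains
$\Sig(a^\theta\beta b^{-1})+b$. Hence the symmetric difference
$D_b:=B\triangle(B+b)$ has at most $2g$ elements.

Call $x\in B$ a \emph{start} if $x-a\notin B$. As $B$ is a union of translates
of $[0,\theta]a$, every start $x$ lies in $\Sig(\beta)$ and satisfies
$x+[0,\theta]a\seq B$. Distinct starts in a row are thus more than $\theta$
steps apart. Let $f(x):=|B\cap(x+[-\theta,-1]a)|$. For a start $x$, the
elements counted by $f(x)$ occupy the lowest positions of this window. Call a
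start \emph{deep} if $f(x)\le\theta/2$; in this case $B$ misses
$x+[-\theta/2,-1]a$. Since $\alp$ is zero-sum-free, $0$ is a start with
$f(0)=0$.

Let $x$ be a deep start and $b$ a term of $\beta$. For $|i|\le\theta/2$, the
element $x+b+ia$ is in $B+b$ exactly when $i\ge0$. As $|D_b|\le2g$, one of
these elements is a start of $B$. It is unique, and we denote it by
$T_bx=x+b-\delta_b(x)a$. The $|\delta_b(x)|$ positions between $T_bx$ and
$x+b$ belong to $D_b$, and
  $$ |f(T_bx)-f(x)|\le|\delta_b(x)|+|D_b\cap(x+b+[-\theta,-1]a)|. $$
Windows belonging to distinct starts are disjoint. Therefore $T_b$ is
injective and, summing over all deep starts,
\begin{equation}\label{e:var}
  \sum_x|\delta_b(x)|\le2g,\qquad\sum_x|f(T_bx)-f(x)|\le4g.
\end{equation}

We claim that the maps $T_b$ permute transitively a set $O\ni0$ of deep
starts. Adjoin the maps one at a time. Suppose that those adjoined so far
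permute transitively a set $O'\ni0$ on which $f\le16g$, and let $T_b$ be the
next one. By injectivity and~\eqref{e:var}, every point of $O'$ lies on a
cycle of $T_b$ along which $f\le20g$. At a start with $f\le20g$, both
$T_bT_{b'}$ and $T_{b'}T_b$ are defined for any term $b'$, and they agree
because their values are starts at most $8g$ steps apart. Hence the union of
these cycles is invariant under the earlier maps. By Lemma~\ref{l:osc} we have
$f\le16g$ on this union, and the claim follows.

Now Lemma~\ref{l:tube} gives a lift $\tilde a^h\tilde\beta$ with
$|\phi(\tilde b)|\le2g$ for the terms of $\beta$, and with
$\phi(\tilde a)=d:=|O|\le2|\Sig(\alp)|/h\le h/4$. If two subsequences of
$\tilde\beta$ have sums in the same row, then their signed difference splits
into blocks of at most $d$ terms, each with its sum in $[-2g,2g]\tilde a$.
Thus consecutive elements of a row of $\Sig(\tilde\beta)$ are at most $2g$
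steps apart. Lemma~\ref{l:core} therefore applies, its distinguished term is
$\tilde a$, and $|\beta|\le2d-2$.

By~\eqref{e:var}, Lemma~\ref{l:osc} applies with $V=4g$ to the function
$x\mapsto\phi(x,0)/d$, which is thus at most $16g$ in absolute value. This
gives (iii). The absolute values of the heights of the terms of $\tilde\beta$
add up to at most $4gd$. So the rows of $\Sig(\tilde\beta)$ have width at most
$4g$, and its elements $(x,i)$ satisfy $|i|\le20g$; moreover, $i\ge0$ as $x$
is deep. Since $O\seq\Sig(\beta)$ and starts are more than $\theta$ steps
apart, $(x,0)\in\Sig(\tilde\beta)$ for every $x\in O$. This gives the
description of $B_0$ in (ii), and the bound for $\sum w_x$ is
Lemma~\ref{l:core}(i). Finally,
$|\rho|\le2d+|\Sig(\alp)|/g\le3000|\Sig(\alp)|/h$.
\end{proof}

\section{A term of large multiplicity}\label{s:mult}

\begin{lemma}\label{l:mult}
There is an absolute constant $c>0$ such that every stable sequence $\alp$ of
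length $n$ with $|\Sig(\alp)|\le cn^2$ satisfies $\h(\alp)\ge n/200$.
\end{lemma}

\begin{proof}
We take $c$ sufficiently small and use induction on $n$. Notice that $n>1/c$,
since $|\Sig(\alp)|>n$. If a proper subsequence $\eta$ with $|\eta|\ge n/10$
has $|\Sig(\eta)|\le c|\eta|^2$, then $\h(\eta)\ge|\eta|/200$ by the induction
hypothesis. Lemma~\ref{l:strip} improves this to $\h(\eta)\ge|\eta|/2$, and we
are done. We thus assume that
\begin{equation}\label{e:many}
  |\Sig(\eta)|>cn^2/100\quad
  \text{for every proper subsequence $\eta$ with $|\eta|\ge n/10$.}
\end{equation}

Let $t:=\lceil10cn\rceil$. Take $\lceil n/2\rceil$ terms of $\alp$, and delete
them one at a time for as long as some deletion loses more than $t$
subsequence sums. We are left with a sequence $\gamma$ of length at least
$2n/5$ such that $B:=\Sig(\gamma)$ satisfies $\lambda_B(b)\le t$ for all terms
$b$ of $\gamma$. Let $H$ be the group generated by these terms.

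We check that $H\stm B$ is large. Since $|B|>cn^2/100$, the subsequence sums
of the other half of $\alp$ meet fewer than $100$ cosets of $H$. Discarding
fewer than $100$ terms of that half, we get a sequence $\eta$ with
$\sig(\eta)\in H$. By~\eqref{e:discard}, some $\iota\mid\eta$ with
$|\iota|<100$ has $\Sig(\iota)+H=\Sig(\eta)+H=-\Sig(\eta)+H$.
By~\eqref{e:many}, some coset of $H$ contains at least $cn^2/10^4$ elements of
$\Sig(\eta\iota^{-1})$, and an element of $\Sig(\iota)$ translates them into
$H$. As $-\Sigx(\eta)$ is disjoint from $B$, we obtain
$|H\stm B|\ge cn^2/10^4-1\ge500t^2$.

Lemma~\ref{l:growth} now gives a lift of $\gamma$ with heights at most
$10t\le110cn$ in absolute value. Fewer than $n/10$ of the terms have
$|\phi|\le cn/20$, because $\lceil n/10\rceil$ such terms would have at most
$\lceil n/10\rceil cn/20+10t$ subsequence sums, contrary to~\eqref{e:many}.
The heights of the other terms lie in $24$ dyadic intervals, counting both
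signs. Replacing $\phi$ with $-\phi$ if necessary, we find a subsequence
$\gamma_0$ of the lift, of length $m\ge n/100$, with all heights in an
interval $[u,2u)$, where $0<u\le110cn\le m/1000$.

Let $a_0$ be a term of $\gamma_0$ of multiplicity $q:=\h(\gamma_0)$. Distinct
terms of $\gamma_0$ are distinct modulo $\gen{a_0}$, a subgroup of index less
than $2u$; hence $q\ge500$. Any $6u$ or more terms other than $a_0$ can be
partitioned into $q$ sets, of which the $\lfloor q/2\rfloor$ largest have at
least $2u$ elements in total. By the consequence of Lemma~\ref{l:ks}, these
terms contain a block of length at most $q/2$, whose sum lies in $[1,q]a_0$.
Removing such a block from a subsequence does not change the component of
$\Sig(\gamma_0)$ containing its sum. So every component contains an element of
height less than $12u^2$ and, by symmetry, one of height greater than
$mu-12u^2>12u^2$. It follows that $\Sig(\gamma_0)$ is $a_0$-convex. As all
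heights are positive, Lemma~\ref{l:core}(iii) applies, and gives
$\h(\alp)\ge m-4u\ge n/200$.
\end{proof}

\section{Dominant terms of large order}\label{s:large}

\begin{lemma}\label{l:large}
Under the assumptions of Lemma~\ref{l:strip}, suppose that $\ord(a)>3h/2$,
the order possibly being infinite. Then $\Sig(\alp)$ is a disjoint union of
$k$ progressions with difference $a$, each with more than $h$ and fewer than
$4h$ elements, where $|\Sig(\alp)|\ge k(|\alp|-k+2)$.
\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{l:strip}, so that
$S:=\Sig(\alp)=B_r+[0,h-\theta]a$. Let $\kappa$ be the number of components of
$S$. Cut each component $J$ into $p_J:=\max\{1,\lfloor|J|/(2h)\rfloor\}$
progressions of the required size, and let $k:=\sum p_J$. Then
$\kappa\le k\le|S|/h\le g/5$. We have to show that
\begin{equation}\label{e:goal}
  |S|-k(h+1)\ge k(|\beta|+r+1-k).
\end{equation}

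Put $e_J:=\sum_{x\in O\cap J}w_x$ and $\Delta_J:=|B_r\cap J|-\theta-1-e_J$.
Then $\Delta_J\ge0$, and we claim that
  $$ |J|-p_J(h+1)\ge e_J+\Delta_J/5. $$
If $p_J=1$ and $J$ is not a full coset of $\gen a$, this follows from
$|J|\ge|B_r\cap J|+h-\theta$. Otherwise it follows from $|J|\ge3p_Jh/2$,
$e_J\le4g|J|/\theta=|J|/250$, and $\Delta_J\le|J|$. Writing $e:=\sum e_J$ and
$\Delta:=\sum\Delta_J$, we get
\begin{equation}\label{e:excess}
  |S|-k(h+1)\ge e+\Delta/5,\qquad
  \Delta=|B_r|-|B_0|+(d-\kappa)(\theta+1).
\end{equation}

Call a component of $B_i$ \emph{new} if it misses $B_{i-1}$, and let $m_i$ be
the number of new components. Put $m_i^*:=1$ if $m_i=0$, and
$m_i^*:=\max\{m_i,d\}$ otherwise. We claim that
\begin{equation}\label{e:gain}
  |B_i|-|B_{i-1}|\ge m_i(\theta+1)+(m_i^*-m_i)g.
\end{equation}
For $m_i=0$ this is Lemma~\ref{l:strip}(i). Otherwise, some new component
contains a progression $y+x_0+[0,\theta]a$ with $y\in\Sig(b_1\dotsb b_i)$ and
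$x_0\in O$. Then $y+x+[\theta/3,2\theta/3]a$ misses $B_{i-1}$ for every
$x\in O$. Indeed, suppose that $y+x+sa=y'+x'+s'a$, where
$\theta/3\le s\le2\theta/3$, $y'\in\Sig(b_1\dotsb b_{i-1})$, $x'\in O$, and
$0\le s'\le\theta+4g$. By Lemma~\ref{l:strip}(iii), $y+x_0=y'+x''+s''a$ with
$x''\in O$ and $|s''|\le2\theta/3+68g<\theta$, so $y+x_0+[0,\theta]a$ meets
$B_{i-1}$, a contradiction. Thus each of the $d$ disjoint progressions
$y+x+[0,\theta]a\seq B_i$ has at least $g$ elements outside $B_{i-1}$. If $u$
of them lie in new components, then
$|B_i|-|B_{i-1}|\ge\max\{u,m_i\}(\theta+1)+(d-u)g$, which
implies~\eqref{e:gain}.

We have $\kappa\le d+\sum m_i$ and $g\ge5k$. Hence~\eqref{e:excess}
and~\eqref{e:gain} yield
  $$ \Delta/5\ge k\Big(d-\kappa+\sum m_i^*\Big). $$
If $\kappa>d$, then some $m_i$ is positive, so $\sum m_i^*\ge r+d-1$,
and~\eqref{e:goal} follows from $|\beta|\le2d-2$. If $\kappa\le d$, then
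$\Delta/5\ge k(d-\kappa+r)$. Also,
  $$ e\ge\max\{0,d(|\beta|+1-d)\}\ge k(|\beta|+1-\max\{d,k\}), $$
where for $k>d$ we use that $x(|\beta|+1-x)$ decreases for $x\ge d$. Since
$\max\{d,k\}+\kappa-d\le k$, we again obtain~\eqref{e:goal}.
\end{proof}

\section{Dominant terms of small order}\label{s:small}

When $\ord(a)$ is close to $h$, the sums gained in Lemma~\ref{l:strip} may be
absorbed in full cosets of $\gen a$. In this case we show that a minimal
counterexample to the desired inequality can be lifted in its entirety.

Let $Q$ be a quotient of the underlying group, of finite order $d$. A sequence
\emph{covers} $Q$ if its subsequence sums map onto $Q$. If it does not, and
the stabilizer of their image has order $q$, then by Lemma~\ref{l:kneser}
\begin{equation}\label{e:outside}
  \text{at most $d/q-2$ terms lie outside this stabilizer.}
\end{equation}
We say that $\rho$ is \emph{spread over $Q$} if $|\rho|\ge d+1$ and, in $Q$,
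no term is zero and more than $d-|Q'|$ terms lie outside each proper subgroup
$Q'$. For $2\le q\le d/2$ we have $2d/3-q\ge d/q-2$. Hence~\eqref{e:outside}
implies the following.
\begin{itemize}
\item[($*$)] If $\rho$ is spread over $Q$ and $\eta\mid\rho$ has
  $|\rho|-|\eta|\le d/3$, then either $\eta$ covers $Q$, or the image of
  $\Sig(\eta)$ in $Q$ is aperiodic and $|\eta|\le d-2$.
\end{itemize}
In particular, $\rho$ itself covers $Q$.

\begin{lemma}\label{l:point}
Let $H$ be a finite abelian group generated by a set $U$ of nonzero elements,
and let $L$ be a nonempty proper subset of $H$ with $\lambda_L(u)\le1$ for all
$u\in U$. Then $\lambda_L(u)=1$ for all $u\in U$. If $U$ is not contained in a
set $\{u,-u\}$, then $|L|\in\{1,|H|-1\}$.
\end{lemma}

\begin{proof}
If a set is $u$-invariant, then all values of its function $\lambda$ are
divisible by $\ord(u)$. This proves the first assertion.

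Suppose that some $u\in U$ has order at least $3$, and choose $v\in U$ with
$v\ne\pm u$. The set $L$ is a union of $\gen u$-cosets and one progression
with difference $u$ and $l$ elements, $0<l<\ord(u)$. The function
$1_L-1_{L+u}-1_{L+v}+1_{L+u+v}$ is therefore positive exactly on a set
$\{p,p+lu+v\}$, and negative exactly on $\{p+lu,p+v\}$. The differences
between these two sets are $\pm lu$ and $\pm v$. Interchanging the roles of
$u$ and $v$, we see that $u$ is one of these differences, so
$l\in\{1,\ord(u)-1\}$. Passing to the complement, assume that $l=1$. Removing
one point from $L$ then leaves a $u$-invariant set $L'$ with
$\lambda_{L'}\le2$ on $U$. Hence $\lambda_{L'}=0$ on $U$, and $L'$ is empty.

If all elements of $U$ have order $2$, then the Cayley graph has exactly one
edge in each direction between $L$ and its complement. A four-cycle contains
an even number of these edges, so any two of them meet. They form no triangle,
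and therefore have a common vertex. Moving this vertex to the other side
leaves no edges between the two sides, so it forms one side by itself.
\end{proof}

\begin{lemma}\label{l:smooth}
Let $\widetilde Q$ be a finite abelian group generated by the terms of $\rho$,
and let $Z$ be a nonzero subgroup of index $d$. Suppose that $\rho$ is spread
over $\widetilde Q/Z$, and that some $Z$-coset contains exactly one element of
$\Sig(\rho)$. Then the terms of $\rho$ can be written as
$\psi_1y,\dotsc,\psi_sy$ with $y\in\widetilde Q$ and integers $\psi_i$
satisfying $\sum|\psi_i|<2d$.
\end{lemma}

\begin{proof}
For $A\seq\widetilde Q$, let $\Phi(A)$ be the sum of $\min\{2,|A\cap W|\}$
over all $Z$-cosets $W$, and let $[A]$ be obtained from $A$ by filling every
coset in which $A$ has at least two elements. The function $\Phi$ is
submodular. If $A\seq A'$ and $\Phi(A)=\Phi(A')$, then $[A]=[A']$. Also,
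$[A+A']=[[A]+A']$, so a period of $[A]$ is a period of $[A+A']$. We abbreviate
$\Phi(\Sig(\beta))$ to $\Phi(\beta)$.

We first show that $[\Sig(\rho)]$ is aperiodic. Its stabilizer $H_0$ meets $Z$
trivially, so $q:=|H_0|$ divides $d$ and all the numbers
$\Phi(H_0+\Sig(\beta))$. Each of the $m$ terms of $\rho$ outside $H_0$
strictly increases this number when it is appended. Thus $q(m+1)\le2d-q$. If
$q\ge2$, then $m\le2d/q-2\le d-q$. For $q<d$ this is impossible as $\rho$ is
spread, and for $q=d$ it gives $\widetilde Q=H_0$, contrary to $Z\ne0$.
Consequently, $[\Sig(\beta)]$ is aperiodic for every $\beta\mid\rho$, and
$\Phi(\beta x)>\Phi(\beta)$ whenever $\beta x\mid\rho$.

Call a nonempty $\beta\mid\rho$ \emph{smooth} if its terms are $\psi_iy$,
where the subsequence sums of the integers $\psi_i$ form an interval. Let
$l:=1+\sum|\psi_i|>|\beta|$, and let $v$ be the order of $y$ modulo $Z$. By
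aperiodicity, $l>v$ implies $vy\ne0$, and $l<2v$ in any case. Hence
$\Phi(\beta)=l<2d$. Call $\beta$ \emph{exceptional} if
$\Phi(\beta)=2|\beta|-1$ and $\Phi(\beta x)\ge\Phi(\beta)+3$ whenever
$\beta x\mid\rho$. As $\Phi(\rho)\le2d-1\le2|\rho|-3$, it suffices to prove by
induction that \emph{every $\beta\mid\rho$ with $\Phi(\beta)<2|\beta|$ is
smooth or exceptional.} Any such $\beta$ has at least two terms.

Suppose that $\beta x^{-1}$ is smooth for some term $x$, with parameters
$y,l,v$, and let $A':=\Sig(\beta x^{-1})$. If $A'$ meets $A'+x$, then $\beta$
is smooth. If not, then $\Phi(\beta)<2l$ shows that some $Z$-coset contains
three elements of $A'\cup(A'+x)$. This forces $l>v$ and $x\in\gen y+Z$, so
that $[\Sig(\beta)]$ is $Z$-invariant, a contradiction.

We can thus assume that neither $\beta$ nor any $\beta x^{-1}$ is smooth. No
$\beta x^{-1}$ is exceptional either, since $\Phi(\beta)<2|\beta|$. The
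induction hypothesis then gives
$\Phi(\beta)=2|\beta|-1=\Phi(\beta x^{-1})+1$ for all terms $x$ of $\beta$.
Let $A:=\Sig(\beta)$, and let $H$ be the group generated by $\beta$. Since
$\beta$ is not smooth, it has two terms which are not equal up to sign, whence
$\Phi(A)\ge4$.

Let $L_i\seq\widetilde Q/Z$ be the set of cosets containing at least $i$
elements of $A$, and let $A^1$ consist of the elements of $A$ which are alone
in their cosets. By aperiodicity, $A^1$ is a nonempty proper subset of $H$.
For a term $x$, let $t_x$ be the number of cosets in which $A^1$ and $A^1+x$
both have an element and these elements differ. As $A\cap(A+x)$ contains
$\Sig(\beta x^{-1})+x$, submodularity gives
  $$ \lambda_{A^1}(x)\le\lambda_{L_1}(x)+\lambda_{L_2}(x)+t_x
        =\Phi(A\cup(A+x))-\Phi(A)\le1. $$
By Lemma~\ref{l:point}, $|A^1|\in\{1,|H|-1\}$. If $H\cap Z=0$, then $A=A^1$
has $|H|-1$ elements. If $H\cap Z\ne0$, then $|A^1|\le|H|/2$, so $|A^1|=1$ and
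$L_2$ is a nonempty proper subset of $(H+Z)/Z$. Lemma~\ref{l:point} then gives
$\lambda_{L_2}(x)=1$, and so $\lambda_{L_1}(x)=0$, for all terms $x$; that is,
$L_1=(H+Z)/Z$. In both cases $\Phi(A)=\Phi(H)-1$.

Now let $\beta x\mid\rho$. If $x\in[H]$, then $[\Sig(\beta x)]=[H]$, contrary
to aperiodicity. So $x\notin[H]$, and
$\Phi(\beta x)=2\Phi(\beta)\ge\Phi(\beta)+4$. Thus $\beta$ is exceptional.
\end{proof}

In the next lemma, $\|\cdot\|$ is the distance to zero in $\R/\Z$.

\begin{lemma}\label{l:char}
Let $a$ be an element of order $\omega$ in a finite abelian group $G$, let
$Q:=G/\gen a$ have order $d$, and suppose that $d/\omega$ is less than a
sufficiently small absolute constant. Let $\rho$ be spread over $Q$, with at
most $5000|Q'|$ terms in each subgroup $Q'\le Q$. If some row of $\Sig(\rho)$
has width less than $j:=|\rho|-d+1$, then there is a homomorphism
$\chi\colon G\to\R/\Z$ such that $\|\chi\|\le1/100$ on $\Sig(\rho)$ and
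$\chi(a)=m/\omega$, where $m$ is an integer with $1\le m=O(1)$.
\end{lemma}

\begin{proof}
Let the given row lie in $x_0+[0,j-1]a$, and notice that $2\le j=O(d)$. By
translating a row into the given one, we see that
\begin{equation}\label{e:narrow}
  \text{if $\rho\eta^{-1}$ covers $Q$, then all rows of $\Sig(\eta)$ have
  width less than $j$.}
\end{equation}

Suppose first that
\begin{equation}\label{e:box}
  \Sig(\rho)\seq Y+[-Ld,Ld]b+[-Ld,Ld]a
\end{equation}
for some $b\in G$, with $L$ and $|Y|$ bounded. For an integer $M<\omega$,
there are $(M+1)d$ characters taking $a$ to one of
$0,1/\omega,\dotsc,M/\omega$. If $M$ is a large enough constant, then two of
them agree to within $1/(300Ld)$ at $b$ and to within $1/300$ on $Y$. Their
difference $\chi\ne0$, suitably signed, has $\chi(a)=m/\omega$ with
$0\le m\le M$, and $\|\chi\|\le1/100$ on $\Sig(\rho)$. Here $m\ne0$, because
$\rho$ covers $Q$ and a nonzero character of $Q$ takes a value of norm at
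least $1/3$. So the lemma holds in this case. Since~\eqref{e:box} is trivial
for bounded $d$, we may assume that $d$ is large. Let $\delta:=10^{-5}$.

\emph{Case 1: no coset of $\gen a$ contains more than $\delta d$ terms.}
Distribute the terms independently and uniformly among three subsequences
$\rho_1,\rho_2,\rho_3$. The group $Q$ has at most $d^{\log_2d}$ subgroups. By
Hoeffding's inequality and the union bound, we can therefore arrange that
every $\rho_i$ has at least $d/7$ terms outside each proper subgroup of $Q$.
Then each $\rho_i$ covers $Q$. Otherwise, by~\eqref{e:outside}, the stabilizer
$Q'$ of the image of $\Sig(\rho_i)$ has order at most $7$. The terms of
$\rho_i$ which are nonzero in $Q/Q'$ can then be partitioned into at most
$7\delta d$ subsets of $Q/Q'$. Lemmas~\ref{l:kneser} and~\ref{l:dgms}, along
with the Cauchy--Schwarz inequality, give $d\ge(d/7)^2/(64\cdot7\delta d)$,
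which is false.

For $c\in Q$, choose $f_i(c)\in\Sig(\rho_i)$ in the coset $c$.
By~\eqref{e:narrow}, $f_1(c+c')$ is within $j$ steps of $f_1(c)+f_2(c')$, and
$f_2(c')$ is within $j$ steps of $f_1(c')$. Thus
  $$ f_1(c)+f_1(c')=f_1(c+c')+s(c,c')a,\qquad|s(c,c')|\le2j. $$
The identity $s(c,c')+s(c+c',c'')=s(c',c'')+s(c,c'+c'')$ holds modulo
$\omega$, and hence in $\Z$. Averaging it over $c''$, in the usual way, gives
$s(c,c')=\bar s(c)+\bar s(c')-\bar s(c+c')$, where $\bar s(c)$ is the mean of
$s(c,\cdot)$. So $\chi(f_1(c)+ia):=(\bar s(c)+i)/\omega$ defines a
homomorphism with $\chi(a)=1/\omega$. By~\eqref{e:narrow}, every element of
each $\Sig(\rho_i)$ is within $j$ steps of some $f_1(c)$. Therefore
$\|\chi\|\le9j/\omega\le1/100$ on $\Sig(\rho)$.

\emph{Case 2: some coset $c$ contains more than $\delta d$ terms.} We
prove~\eqref{e:box}. Changing signs of terms affects neither our assumptions
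nor the existence of such an inclusion. We can thus write $\rho=\mu\nu$, where
$\mu$ consists of $l>\delta d$ terms from the coset $c$, and no term of $\nu$
lies in $\pm c$.

Let $j':=\min\{j,\lfloor d/3\rfloor\}$, so that $j'\ge2$ and $j=O(j')$. By
($*$) and~\eqref{e:narrow}, the rows formed by any $j'$ terms have width less
than $j$. Hence the terms of $\mu$ are $b+x_ia$ with integers
$x_1\le\dotsb\le x_l$, where $x_l-x_1<j$; we choose $b$ so that
$x_{\lceil l/2\rceil}=0$. The sum of any $p\le j'/2$ of the differences
$x_{l+1-i}-x_i$, $i\le l/2$, is less than $j$. Indeed, by induction on $p$ it
is less than $2j$, and it is congruent modulo $\omega$ to an integer of
absolute value less than $j$. It follows that $\sum|x_i|=O(d)$, and
\begin{equation}\label{e:mu}
  \Sig(\mu)\seq[0,l]b+[-O(d),O(d)]a.
\end{equation}

Split $\nu$ into $O(1)$ parts $\nu_i$ of lengths
$p_i\le\min\{\delta d,\lceil|\nu|/2\rceil\}$. The sequence $\rho\nu_i^{-1}$
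contains $p_i-1$ disjoint pairs made of a term of $\mu$ and a term of $\nu$,
and each pair has four distinct subsequence sums in $Q$. If the image of
$\Sig(\rho\nu_i^{-1})$ were aperiodic, then by Lemma~\ref{l:kneser} it would
have at least $1+(|\rho|-p_i)+(p_i-1)>d$ elements. By ($*$), therefore,
$\rho\nu_i^{-1}$ covers $Q$.

The image of $\Sig(\mu)$ in $Q$ is a progression with difference $c$ and at
least $\delta d/5000$ elements, since $\ord(c)\ge l/5000$. A minimal covering
of $Q$ by its translates covers no point three times. So there is a set
$Y_i\seq\Sig(\nu\nu_i^{-1})$ of bounded size such that $Y_i+\Sig(\mu)$ maps
onto $Q$. Consequently,
  $$ \Sig(\nu_i)\seq x_0+[0,j-1]a-Y_i-\Sig(\mu). $$
Adding these inclusions and using~\eqref{e:mu}, we obtain~\eqref{e:box}.
\end{proof}

\begin{lemma}\label{l:small}
There is an absolute constant $c'>0$ with the following property. Let
$\alp=a^h\rho$ be stable, with $a\notin\supp(\rho)$, $|\Sig(\alp)|\le c'h^2$,
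and $\ord(a)\le3h/2$. Then the conclusion of Lemma~\ref{l:large} holds.
\end{lemma}

\begin{proof}
Let $\omega:=\ord(a)$ and $\tau:=\omega-h-1$. Since $h\ge\omega/2$, a row of
$\Sig(\rho)$ of width $w$ gives a row of $\Sig(\alp)$ which is a progression
with $h+1+\min\{w,\tau\}$ elements. It remains to prove that
  $$ |\Sig(a^h\rho)|\ge k(\rho)(h+1+j(\rho)). $$
Suppose that this fails. Passing to a subsequence, assume that it holds for
all proper subsequences of $\rho$. Clearly, $j:=j(\rho)\ge1$.

Let $\eta\mid\rho$ be minimal with $j(\eta)\ge j$. Removing a term does not
change $k(\eta)$, so the image of $\Sig(\eta)$ modulo $\gen a$ is invariant
under all terms of $\eta$, and is a subgroup. Thus $\Sig(a^h\rho)$ contains
$k(\rho)/k(\eta)$ disjoint translates of $\Sig(a^h\eta)$, and the minimality
of $\rho$ forces $\eta=\rho$. Let $G$ be the group generated by $a$ and
$\rho$. We have shown that $\rho$ covers the finite group $Q:=G/\gen a$, of
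order $d=k(\rho)\le c'\omega$, and that $j(\eta)<j$ for every proper
subsequence $\eta$. Taking for $\eta$ the terms lying in a proper subgroup
$Q'$, we see that more than $d-|Q'|$ terms lie outside $Q'$.

No term of $\rho$ is zero in $Q$. Such a term would be $sa$ with
$2\le s\le\tau\le h$, and replacing it with $a^s$ would contradict stability.
Also, Lemma~\ref{l:strip}, applied to $a^h$ and the terms lying in a subgroup
$Q'\le Q$, shows that there are at most $4500|Q'|$ such terms.

The widths $w_c$ of the rows of $\Sig(\rho)$ satisfy
  $$ \sum_{c\in Q}\min\{w_c,\tau\}<dj,\qquad 1\le w_0\le\tau; $$
the latter holds as $\rho$ contains a block and $\alp$ is zero-sum-free. Hence
some row has width less than $j$. If $j\ge2$, let $\rho^+:=\rho$. If $j=1$,
then two distinct rows have width at most $1$: for $\tau=1$ take the zero row
and a row of width $0$, while for $\tau\ge2$ the sum would otherwise be at
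least $2(d-1)\ge d$. In this case let $\rho^+:=\rho z$, where $z$ is the
difference of the initial elements of these two rows; then $\Sig(\rho^+)$ has
a row of width at most $1$. In either case $\rho^+$ satisfies the assumptions
of Lemma~\ref{l:char}. Let $\chi$ and $m$ be as in that lemma.

For $x\in\Sig(\rho^+)$, let $\xi(x)\in[-1/100,1/100]$ represent $\chi(x)$, and
put $\hat x:=(x,\xi(x))\in G\times\R$. Also put $\hat a:=(a,m/\omega)$. The
elements $\hat a$ and $\hat b$, for the terms $b$ of $\rho^+$, generate a
group $\Gamma_1$ of rank one. By induction on the length, the lift of a
subsequence of $\rho^+$ with sum $x$ has sum $\hat x$. Let $Z$ be the kernel
of the map from $\widetilde Q:=\Gamma_1/\gen{\hat a}$ onto $Q$.

We claim that $a\rho$ has a lift in which $\phi(\tilde a)=d$ and all rows of
$\Sig(\tilde\rho)$ have width at most $h$. If $Z=0$, then the lift just
constructed will do, its widths being at most $\omega/50$.

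Let $Z\ne0$. A row of $\Sig(\rho^+)$ of width $O(d)$ lifts into a single coset
of $\gen{\hat a}$, because $dm/\omega$ is small. So Lemma~\ref{l:smooth}
applies to the image of $\rho^+$ in $\widetilde Q$. It gives an element
$(y,\xi_0)\in\Gamma_1$, with $y$ generating $Q$, and representations
  $$ \hat b=\psi(b)(y,\xi_0)+t(b)\hat a,\qquad\sum_b|\psi(b)|<2d, $$
the sum being taken with multiplicities. Choosing $|\psi(b)|$ minimal, we can
use the same integers for equal terms. Consider two subsequences of $\rho$
with the same sum in $Q$. Their $\psi$-sums differ by $0$ or, in a suitable
order, by $d$. Comparing real coordinates, we see that the difference of their
$t$-sums is within $\omega/50$ of $0$ in the first case, and of
$t_0:=-d\xi_0\omega/m$ in the second. Choose an integer $u$ with $dy=ua$ and
$|u+t_0|\le\omega/2$, and let
  $$ \Gamma:=\Z^2/\gen{(d,-u)},\qquad\tilde a:=(0,1),\qquad
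                                           \tilde b:=(\psi(b),t(b)). $$
With the homomorphism $(\psi,t)\mapsto\psi y+ta$, this is a lift in which
$\gen{\tilde a}$ has index $d$ and all widths are at most
$\omega/2+\omega/50\le h$. The claim is proved.

Now apply parts (i) and (ii) of Lemma~\ref{l:core} to $\tilde a^h\tilde\rho$.
The rows $R_1,\dotsc,R_d$ of its subsequence sum set are progressions, and
they map into distinct cosets of $\gen a$. Since $\alp$ is zero-sum-free, the
zero row $R_1$ lies in $[0,\omega-1]\tilde a$. Therefore
  $$ |\Sig(a^h\rho)|=\sum_{i=1}^d\min\{|R_i|,\omega\}
       \ge\sum_{i=1}^d\min\{|R_i|,|R_1|\}\ge d(h+1+j), $$
contrary to our assumption.
\end{proof}

\section{Proofs of Theorems~\ref{t:main} and~\ref{t:cover}}\label{s:proof}

We take $K$ sufficiently large.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\alp'$ be a stable sequence satisfying~\eqref{e:equiv}, of length
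$n'\ge n$. Since $|\Sig(\alp')|\le Cn\le n^2/K$, Lemma~\ref{l:mult} gives
$\alp'=a^h\rho$ with $a\in\supp(\alp)\stm\supp(\rho)$ and $h\ge n'/200$. By
Lemma~\ref{l:strip}, $|\rho|\le6\cdot10^5C$. Thus $h>n-KC$ and $h\ge n/2$, and
clearly $[1,h]a\seq\Sigx(\alp)$.

By Lemma~\ref{l:large} or Lemma~\ref{l:small}, according to the order of $a$,
the set $\Sig(\alp)=\Sig(\alp')$ is a disjoint union of $k$ progressions of
the required kind, where
  $$ k(n-k+2)\le k(n'-k+2)\le|\Sig(\alp)|<C(n-C+2). $$
We have $k\le|\Sig(\alp)|/h\le2C$, and the function $x(n-x+2)$ increases on
$[0,2C]$. Hence $k\le C-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cover}]
Let $A:=\supp(\alp)$. By Lemma~\ref{l:sets}, $|A|<\sqrt{6Cn}\le n/2$. Remove
one copy of each element of $A$ from $\alp$, and replace the remaining
sequence $\alp A^{-1}$ with a stable one. As above, Lemmas~\ref{l:mult}
and~\ref{l:strip} give $a\in A$ and
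  $$ h\ge n-|A|-O(C)>n-3\sqrt{Cn} $$
with $P:=[1,h]a\seq\Sigx(\alp A^{-1})$. Hence $\Sig(A)+P\seq\Sigx(\alp)$, and
in particular $\ord(a)>h+1$.

We finish with Ruzsa's covering argument, as in~\cite{L2}. Take a maximal set
$X\seq\Sig(A)$ containing $0$ for which the sets $x+P$, $x\in X$, are pairwise
disjoint. Maximality gives $\Sig(A)\seq X+P-P$, and
$|X|h\le|\Sig(\alp)|<Ch$ gives $|X|\le C-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} \'E.~Balandraud and B.~Girard,
  A Nullstellensatz for sequences over $\mathbb F_p$,
  \emph{Combinatorica} \textbf{34} (2014), 657--688.

\bibitem{BS} G.~Bhowmik and J.-C.~Schlage-Puchta,
  Davenport's constant for groups with large exponent, arXiv:1702.03403.

\bibitem{CDK} R.~Carpenter, C.~Defant, and N.~Kravitz,
  Sets with few subset sums, arXiv:2605.05498.

\bibitem{DGMS} M.~DeVos, L.~Goddyn, B.~Mohar, and R.~\v S\'amal,
  A quadratic lower bound for subset sums,
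  \emph{Acta Arith.} \textbf{129} (2007), 187--195.

\bibitem{EE} R.~B.~Eggleton and P.~Erd\H os,
  Two combinatorial problems in group theory,
  \emph{Acta Arith.} \textbf{21} (1972), 111--116.

\bibitem{EH} P.~Erd\H os and H.~Heilbronn,
  On the addition of residue classes mod $p$,
  \emph{Acta Arith.} \textbf{9} (1964), 149--159.

\bibitem{GHH} W.~Gao, M.~Huang, W.~Hui, Y.~Li, C.~Liu, and J.~Peng,
  Sums of sets of abelian group elements,
  \emph{J. Number Theory} \textbf{208} (2020), 208--229.

\bibitem{GH} A.~Geroldinger and F.~Halter-Koch,
  \emph{Non-unique factorizations}, Chapman \& Hall/CRC, 2006.

\bibitem{GR} B.~Green and I.~Z.~Ruzsa,
  Sets with small sumset and rectification,
  \emph{Bull. London Math. Soc.} \textbf{38} (2006), 43--52.

\bibitem{L1} V.~F.~Lev,
  Zero-sum-free sequences with few subsequence sums, arXiv:2110.01081.

\bibitem{L2} V.~F.~Lev,
  A nonlinear bound for the number of subsequence sums, arXiv:2212.10377.

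\bibitem{NR} M.~B.~Nathanson and I.~Z.~Ruzsa,
  Polynomial growth of sumsets in abelian semigroups,
  \emph{J. Th\'eor. Nombres Bordeaux} \textbf{14} (2002), 553--560.

\bibitem{OW} J.~E.~Olson and E.~T.~White,
  Sums from a sequence of group elements, in:
  \emph{Number theory and algebra}, Academic Press, 1977, 215--222.

\bibitem{SC} S.~Savchev and F.~Chen,
  Long zero-free sequences in finite cyclic groups,
  \emph{Discrete Math.} \textbf{307} (2007), 2671--2679.

\bibitem{Y} P.~Yuan,
  On the index of minimal zero-sum sequences over finite cyclic groups,
  \emph{J. Combin. Theory Ser.~A} \textbf{114} (2007), 1545--1551.

\end{thebibliography}

\end{document}
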